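\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PB}{\mathbb{P}}
\newcommand{\QB}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
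\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{\textbf{Aggregation of private information in general\\ $N$-player games with absorption}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Games with absorption, and mean-field games more generally, usually assume that the costs are common knowledge. We let the costs depend on a hidden fundamental, about which each player receives a private and arbitrarily weak signal. Actions are not observed, but the processes that they control are.

We prove that this information is aggregated in every equilibrium: all but a vanishing fraction of the players would gain almost nothing from being told the fundamental. The players may interact through arbitrary bounded measurable functionals of their paths. No symmetry, mean-field structure, continuity or monotonicity is required. The main assumptions are that the signals are statistically complete and that the cost of acting is convex and steep at the boundary of the action set; neither completeness nor steepness can be dropped. For a finite set of fundamentals, the number of exceptional players is bounded independently of $N$. If moreover the action costs are strongly convex and the action constraint does not bind, the average value of information is $O(\sqrt{\log N/N})$, which is sharp up to the logarithm. As an application, all limits of approximate equilibria of mean-field $N$-player games with absorption solve, in the weak sense, the mean-field game in which the fundamental is fully observed.\medskip

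\noindent{\small\textbf{Key words and phrases:} Nash equilibrium, incomplete information, social learning, absorbing boundary, mean-field game, relative entropy.}\medskip

\noindent{\small\textbf{AMS subject classifications:} 91A15, 91A16, 91A26, 91A27, 93E20.}
\end{abstract}

\tableofcontents

\section{Introduction}
\noindent A mean-field game (MFG) is meant to predict the behaviour of a large group of strategic agents. The theory goes back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}; see \cite{CD} for a full account. Campi and Fischer \cite{CF} extended it to players who are removed when their state reaches a boundary. Campi, Ghio and Livieri \cite{CGL} then let past absorptions act on the survivors, with default contagion and systemic risk in mind. They proved that such MFGs have solutions and that these give approximate equilibria of the $N$-player game.\medskip

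\noindent\textit{Motivation.}\quad Two questions separate such a result from a prediction about banks or firms. The first is whether \emph{all} equilibria of the $N$-player game are described by the limit model. The second concerns information. The loss from a default, or the value of staying in business, depends on economic fundamentals that no participant knows. Each has a noisy private opinion and watches the others; see \cite{CDL} for the case of bank runs. Equilibria then involve signalling, free riding on the information of others, and beliefs about beliefs, and they can rarely be computed.

We show that in large games these effects disappear, for a reason that has nothing to do with mean-field structure. The main example is
\begin{equation}\label{eq:intro}
\begin{aligned}
dX^i_t&=\big(b^i(t,\mathbf X)+\alpha^i_t\one_{\{t\le\tau^i\}}\big)dt+dW^i_t,\\
J^i(\alpha)&=\E\Big[\int_0^{\tau^i}f^i(t,\mathbf X,\theta,\alpha^i_t)\,dt+G^i(\mathbf X,\theta)\Big].
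\end{aligned}
\end{equation}
Here $\tau^i\le T$ is the absorption time of player $i$ and $\theta$ is the hidden fundamental. The action $\alpha^i_t$ lies in a compact convex set. It may depend on the past of $\mathbf X=(X^1,\ldots,X^N)$ and on a private signal $Y^i$. Given $\theta$, the signals are i.i.d. Our setting also contains games in which the players control their default intensities and the only public information is the record of past absorptions.

Let $\epsilon_i$ be the most that player $i$ can gain by deviating. Let $R_i$ be the most that she can gain if she alone is told $\theta$. When $\theta$ takes infinitely many values, this means being told the answers to a fixed finite list of questions about $\theta$; see Definition \ref{def:R}.\medskip

\noindent\textit{Main results.}
\begin{itemize}
\item For every game in our class, every strategy vector and every $\gamma>0$,
\[
\#\{i:R_i>\gamma\}\le C_\gamma\Big(I_N+\sum_{i=1}^N\epsilon_i\Big);
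\]
see Theorem \ref{thm:main}. The constant does not depend on $N$, and depends on the interaction only through a bound on the costs. The number $I_N$ is the mutual information between $\theta$ and all the signals. It is $o(N)$, and is bounded if $\theta$ takes finitely many values. In that case the conditional law of the play given $\theta$ is \emph{exactly} that of a strategy vector which is, on average over the players, an approximate equilibrium of the game where $\theta$ is common knowledge (Corollary \ref{cor:complete}).
\item For finitely many fundamentals, strongly convex action costs and actions away from the boundary, $\sum_iR_i^2\le C(\log N+\sum_i\epsilon_i)$; see Theorem \ref{thm:rate}. There are exact equilibria in which $R_i\ge c/\sqrt N$ for all $i$ (Proposition \ref{prop:sharp}).
\item For mean-field interaction through the survivors, with bounded data, every limit of approximate equilibria is a weak solution of the MFG with absorption in which $\theta$ is observed (Theorem \ref{thm:mfg}). No monotonicity is needed, and $\theta$ may be a stochastic process that each player filters privately. For static $\theta$ we also prove a converse, which shows that private information eliminates none of the solutions of the MFG (Theorem \ref{thm:converse}).
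\end{itemize}

\noindent The proof of the first result has two parts. The public history cannot contain more information about $\theta$ than the signals do. Hence, for most players, the average action given $\theta$ and the public history hardly depends on $\theta$. By convexity, such a player does almost as well by ignoring her signal. On the other hand, the law of the play is \emph{linear} in her Girsanov density. She can therefore insert into this density an unbiased estimator of any function of $\theta$. This reproduces exactly, in law, a small step towards the behaviour of an informed player, at an extra cost of second order. So if her weak signal is worthless, full information is worthless too. Neither part requires her influence on the others to be small.\medskip

\noindent\textit{Related literature.}\quad Under complete information, convergence of closed-loop equilibria was proved through the master equation in \cite{CDLL}, and without monotonicity by Lacker \cite{L20}; see \cite{LLF,Dj} for common noise. MFGs with partial or incomplete information are studied in \cite{SC,Be,SZ}. The closest model is that of Shmaya and Ziliotto \cite{SZ}, where the costs depend on a hidden parameter that is learned from private Gaussian signals. Their players do not observe one another, and the equilibrium solves a new system of equations. Our results show that public observation changes the limit.

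Learning from noisy observations of actions was analysed in linear-quadratic Gaussian models by Vives \cite{Vi} and by Amador and Weill \cite{AW}. Results for forward-looking agents include \cite{RSV,MMST}, on long-run agreement and aggregation, \cite{LW}, on repeated games with purely informational externalities, and \cite{Os}, on trading. These concern long horizons or special payoffs. Coarse actions can cause herding \cite{BHW}, while responsive actions prevent it in sequential models \cite{Le,Al}; our steepness assumption is of the latter kind. Kalai \cite{Ka} proved that equilibria of large one-shot games are approximately ex-post Nash, assuming anonymity, continuity and independent types. Kalai and Shmaya \cite{KS} treat anonymous repeated games with an unknown fundamental. We are not aware of an earlier aggregation theorem on a fixed horizon that allows arbitrary payoff externalities.

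Several ingredients are borrowed. Comparing a player with an imitator is a standard device in social learning \cite{RSV}. The information bound in Lemma \ref{lem:imitation} is a form of Duncan's formula \cite{Du}, and relative entropy plays a similar role in Gossner's work on reputation \cite{Go}. Our condition on the signals resembles the spanning condition of Cr\'emer and McLean \cite{CM}. The weighted empirical measures in Section \ref{sec:mfg} come from \cite{L20}.\medskip

\noindent\textit{Structure of the paper.}\quad Section \ref{sec:prelim} describes the games. Section \ref{sec:main} proves the aggregation theorem, and Section \ref{sec:rate} determines the rate. Section \ref{sec:mfg} treats the mean-field limit. Auxiliary estimates are collected in Appendix \ref{app}.

\section{Preliminaries and assumptions}\label{sec:prelim}
\noindent Fix $T>0$, $N\ge2$ and a compact convex set $\Gamma\subset\R^d$ with non-empty interior. For $\delta>0$, the set $\Gamma_\delta\doteq\{u\in\Gamma:\operatorname{dist}(u,\partial\Gamma)\ge\delta\}$ is compact and convex. Filtrations are augmented in the usual way, and stochastic integrals that depend on a parameter are taken jointly measurable.\medskip

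\noindent\textit{The public history.}\quad A filtered space $(\Omega,\F_T,(\F_t)_{t\le T},\QB)$ describes the uncontrolled system, and $\F_t$ is what everybody sees at time $t$. Player $i$ acts on an $\R^d$-valued square-integrable martingale $B^i$. She has a clock $A^i_t=\int_0^t\kappa^i_s\,ds$, where $\kappa^i$ is predictable with values in $[0,1]$. Absorption stops this clock.\medskip

\noindent\textit{The private information.}\quad The fundamental $\theta$ has law $\pi$ on a Polish space $\Theta$. Given $\theta$, the signals $Y^1,\ldots,Y^N$ are i.i.d.\ with law $\lambda_\theta$ on another Polish space. We write $\lambda_\theta(g)\doteq\int g\,d\lambda_\theta$. The two spaces carry filtrations $(\HH_t)$ and $(\Y_t)$ of Borel sets. They describe the part of the fundamental that is realized, and the part of the signal that is received, by time $t$. In the \emph{static} case both equal the Borel $\sigma$-algebra at all times. We extend $\QB$ so that $(\theta,Y^1,\ldots,Y^N)$ is independent of $\omega\in\Omega$. With $I(\cdot\,;\cdot)$ denoting mutual information, we set
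\[
I_N\doteq I(\theta;Y^1,\ldots,Y^N).
\]

\noindent\textit{Strategies and costs.}\quad A \emph{control} is a $\Gamma$-valued process that is predictable for $\F_t\vee\sigma(\theta,Y^1,\ldots,Y^N)$. It is a \emph{strategy} of player $i$ if it is predictable for $\F_t\vee(Y^i)^{-1}(\Y_t)$. It is \emph{public} if it is predictable for $\F_t$. For a control $u$, let $D^i[u]$ be the solution of
\[
dD_t=D_{t-}\,u_t\cdot dB^i_t,\qquad D_0=1.
\]
A vector of controls $\alpha=(\alpha^1,\ldots,\alpha^N)$ induces the law and the costs
\[
\frac{d\PB^\alpha}{d\QB}\doteq\prod_{j=1}^ND^j_T[\alpha^j],\qquad J^i(\alpha)\doteq\E^\alpha[\CC^i(\alpha^i)],\qquad \CC^i(u)\doteq\int_0^Tf^i(t,\omega,\theta,u_t)\,dA^i_t+G^i(\omega,\theta).
\]
We use the following assumptions.
\begin{itemize}
\item[(H1)] $\langle B^i\rangle=A^i\,\mathrm{Id}$ and $[B^i,B^j]=0$ for $i\ne j$. There is $c_0\in(0,1]$ such that the jumps satisfy $c_0\le1+u\cdot\Delta B^i\le1/c_0$ for all $u\in\Gamma$.
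\item[(H2)] $f^i=\ell(u)+f^i_0(t,\omega,\theta,u)$. The function $\ell:\Gamma\to[0,\infty)$ is continuous, convex, and $C^2$ in the interior of $\Gamma$. The function $f_0^i$ is jointly measurable, predictable in $(t,\omega)$, and convex and differentiable in $u$. The function $G^i$ is measurable. A constant $L$ bounds $|G^i|$, $|f^i_0|$, $|\nabla_uf^i_0|$ and the Lipschitz constant of $\nabla_uf^i_0$ in $u$.
\item[(H3)] $I(\theta;Y^1)<\infty$.
\item[(H4)] (\textit{Completeness}) For every $t<T$ and $H\in\HH_t$, the function $\one_H$ is a limit in $L^1(\pi)$ of functions $\theta\mapsto\lambda_\theta(g)$ with $g$ bounded and $\Y_t$-measurable.
\item[(H5)] (\textit{Steepness}) $|\nabla\ell(u)|\to\infty$ as $u$ approaches $\partial\Gamma$.
\end{itemize}
By (H1), $\prod_jD^j[\alpha^j]$ is the stochastic exponential of $\sum_j\int\alpha^j\cdot dB^j$, whose predictable bracket is bounded. Hence $\PB^\alpha$ is a probability measure equivalent to $\QB$, and it leaves the law of $(\theta,Y^1,\ldots,Y^N)$ unchanged. Assumption (H3) gives $I_N=o(N)$ by Lemma \ref{lem:IN}. If $\Theta$ is finite, then $I_N\le\log|\Theta|$.

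\begin{example}[Dynamics]\label{ex:dyn}
(a) \emph{Absorbed diffusions.} Let $\QB$ be the law of a solution of Eq.\eqref{eq:intro} with $\alpha=0$. Take $B^i=W^i_{\cdot\wedge\tau^i}$ and $A^i_t=t\wedge\tau^i$. Girsanov's theorem gives Eq.\eqref{eq:intro} under $\PB^\alpha$. The states can also be other adapted functionals of the driving noises, such as the systems with default cascades of \cite{HLS}.

(b) \emph{Only absorptions are observed.} Let $(\F_t)$ be generated by distinct default times $\tau^1,\ldots,\tau^N$, whose $\QB$-intensities $\kappa^i$ depend on past defaults, in the spirit of \cite{GSS}. Take $B^i_t=\one_{\{\tau^i\le t\}}-A^i_t$ and $\Gamma\subset(-1,\infty)$. Under $\PB^\alpha$, player $i$ defaults with intensity $(1+\alpha^i_t)\kappa^i_t$.
\end{example}

\begin{example}[Signals]\label{ex:sig}
(a) In the static case with $\Theta$ finite and $\pi$ of full support, (H4) says that the measures $\lambda_\theta$ are linearly independent. For two fundamentals, any informative signal qualifies.

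(b) Let $\theta\in\R^k$ be square integrable and $Y^i=\theta+\eta Z^i$, with $Z^i$ standard Gaussian and $\eta>0$ arbitrary. Then (H3) holds. So does (H4), because every trigonometric polynomial in $\theta$ is of the form $\lambda_\theta(g)$.

(c) Let $\theta$ be a continuous process with $\theta_0=0$ and $\E\int_0^T|\theta_t|^2dt<\infty$. Let $dY^i_t=\theta_t\,dt+\eta\,dV^i_t$ with independent Wiener processes $V^i$, and use the natural filtrations. Then (H3) holds by \cite{Du}. For deterministic $\phi\in L^2$, the conditional mean of $\exp(\mathrm i\int_0^t\phi\cdot dY^i)$ is a non-zero constant times $\exp(\mathrm i\int_0^t\phi_s\cdot\theta_s\,ds)$. These functions span a dense subspace of $L^1(\HH_t)$, so (H4) holds.
\end{example}

\begin{rmk}
Assumption (H5) holds for $\ell(u)=1-\sqrt{1-|u|^2}$ on the unit ball and for the entropy on an interval. Any smooth convex action cost satisfies it after adding an arbitrarily small multiple of such a function. Section \ref{sec:rate} does not use (H5). The scope of the paper is limited in three ways: the costs are bounded, the fundamental does not enter the dynamics directly, and the controlled processes are public. In particular, we do not treat hidden diffusive states of which only the exit times are seen.
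\end{rmk}

\noindent\textit{Regrets.}\quad For a strategy vector $\alpha$, set
\[
\epsilon_i\doteq J^i(\alpha)-\inf_\beta J^i([\alpha^{-i},\beta]),
\]
where $\beta$ runs over the strategies of player $i$, and $[\alpha^{-i},\beta]$ is $\alpha$ with $\alpha^i$ replaced by $\beta$. Thus $\alpha$ is a Nash equilibrium when all $\epsilon_i$ vanish.

\begin{definition}[\textit{Value of information}]\label{def:R}
A \emph{disclosure scheme} is a finite list of times $0\le t_1\le\cdots\le t_n<T$ and sets $H_r\in\HH_{t_r}$. Put $e(\theta)\doteq(\one_{H_r}(\theta))_{r\le n}$. An \emph{informed control} has the form $u^{e(\theta)}$, where $(u^e)_{e\in\{0,1\}^n}$ are public controls such that $u^e=u^{e'}$ on $[0,t_r]$ whenever $e$ and $e'$ agree in their first $r-1$ coordinates. The value of information for player $i$ is
\[
R_i\doteq\Big(J^i(\alpha)-\inf_{u\text{ informed}}J^i([\alpha^{-i},u])\Big)^+.
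\]
\end{definition}
\noindent In words, the player learns at time $t_r$ whether $\theta\in H_r$. In the static case with $\Theta$ finite, we always use the scheme that discloses $\theta$ at time $0$.\medskip

\noindent\textit{Conventions.}\quad Constants $C$ depend only on $T,\Gamma,c_0,\ell,L$, on $\pi$, $(\lambda_\theta)$ and their filtrations, and on parameters that are indicated. They never depend on $N$ or on the strategies. When $i$ and the controls of the other players are fixed, we drop the index $i$. We then write $\PB^u$, $\E^u$ and $J(u)$ for the law, the expectation and the cost when player $i$ uses $u$. We abbreviate $f^i(t,\omega,\theta,u)$ to $f(u)$, and set
\[
\dd(u,v)\doteq\E^v\int_0^T|u_t-v_t|^2\,dA_t.
\]
Lemma \ref{lem:girsanov} bounds the effect of replacing $v$ by $u$ in terms of $\dd(u,v)$. In particular, $|J(u)-J(v)|\le\varpi(\dd(u,v))$ for a non-decreasing function $\varpi$ with $\varpi(0+)=0$, which depends on the same data as $C$.

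If a control $u$ is a function of $(\theta,\omega)$ alone, then the density of $\PB^u$ does not involve $Y^i$. Therefore, for bounded $g$ and $\Phi$,
\begin{equation}\label{eq:unbiased}
\E^u[g(Y^i)\Phi(\theta,\omega)]=\E^u[\lambda_\theta(g)\Phi(\theta,\omega)].
\end{equation}

\section{Aggregation of information in the $N$-player game}\label{sec:main}
\noindent We first state the main theorem and its meaning for finitely many fundamentals.

\begin{theorem}[\textit{Aggregation}]\label{thm:main}
Grant Assumptions (H1)--(H5). Fix a disclosure scheme and $\gamma>0$. There is a constant $C_\gamma$, depending also on the scheme, such that every strategy vector satisfies
\[
\#\{i:R_i>\gamma\}\le C_\gamma\Big(I_N+\sum_{i=1}^N\epsilon_i\Big).
\]
Consequently, along any sequence of games with the same $T,\Gamma,c_0,\ell,L$ and signal structure, if $N\to\infty$ and $\frac1N\sum_i\epsilon_i\to0$, then $\frac1N\sum_iR_i\to0$.
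\end{theorem}

\begin{corollary}[\textit{Reduction to complete information}]\label{cor:complete}
Suppose in addition that $\Theta$ is finite and that we are in the static case. Let $\mathcal G_k$ be the game in which $\theta=k$ is known and all strategies are public. For every strategy vector $\alpha$ there are public vectors $a^k$, $k\in\Theta$, with the following properties.
\begin{itemize}
\item[(i)] The law of $\omega$ under $\PB^\alpha(\cdot\,|\,\theta=k)$ is its law under $a^k$.
\item[(ii)] If $r_i(k)$ is the most that player $i$ can gain by deviating from $a^k$ in $\mathcal G_k$, then $\sum_k\pi_kr_i(k)\le R_i$.
\end{itemize}
In particular, if $\alpha$ is a Nash equilibrium and $\pi_k>0$, the number of players with $r_i(k)>\gamma$ is bounded independently of $N$.
\end{corollary}

\subsection{Imitation by a public strategy}
\noindent Fix a strategy vector $\alpha$, and write $\alpha^i(y)$ for the public control obtained by setting $Y^i=y$. We average first over the signal and then over the fundamental:
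\[
a^i_t(\theta)\doteq\frac{\int\alpha^i_t(y)D^i_{t-}[\alpha^i(y)]\,\lambda_\theta(dy)}{\int D^i_{t-}[\alpha^i(y)]\,\lambda_\theta(dy)},\qquad
Z(\theta)\doteq\prod_jD^j[a^j(\theta)],\qquad
\bar a^i_t\doteq\frac{\int a^i_t(\theta)Z_{t-}(\theta)\,\pi(d\theta)}{\int Z_{t-}(\theta)\,\pi(d\theta)}.
\]
Then $a^i=a^i(\theta)$ is a control and $\bar a^i$ is a public strategy. Put
\[
h_i\doteq\E^\alpha\int_0^T|a^i_t-\bar a^i_t|^2\,dA^i_t.
\]

\begin{lemma}[\textit{Imitation}]\label{lem:imitation}
Grant (H1)--(H3).
\begin{itemize}
\item[(i)] Under $\PB^\alpha$, the $\QB$-density of $\omega$ given $\theta$ is $Z_T(\theta)$, and its unconditional density is $\prod_jD^j_T[\bar a^j]$. If player $i$ uses any control that is a function of $(\theta,\omega)$, replacing each $\alpha^j$, $j\neq i$, by $a^j$ leaves the law of $(\theta,\omega)$ unchanged.
\item[(ii)] Replacing $\alpha^i$ by $a^i$ in $\alpha$ leaves the law of $(\theta,\omega)$ unchanged, and $J(a^i)\le J(\alpha^i)$. If $f^i$ is $\varkappa$-strongly convex in $u$, then $J(a^i)\le J(\alpha^i)-\frac\varkappa2\dd(a^i,\alpha^i)$.
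\item[(iii)] $\sum_ih_i\le CI_N$.
\end{itemize}
\end{lemma}
\begin{proof}
By the stochastic Fubini theorem, $\int D^j[\alpha^j(y)]\lambda_\theta(dy)$ solves $dD=D_-a^j(\theta)\cdot dB^j$, so it equals $D^j[a^j(\theta)]$. In the same way, $\int Z(\theta)\pi(d\theta)=\prod_jD^j[\bar a^j]$. The signals are conditionally independent, so they can be integrated out of the density one factor at a time. This proves (i) and the first claim of (ii).

The expected running cost under $\alpha$ is $\E^\QB\int_0^T\prod_jD^j_{t-}[\alpha^j]\,f(\alpha^i_t)\,dA_t$. Integrate out $Y^i$, and apply Jensen's inequality to the probability measure proportional to $D^i_{t-}[\alpha^i(y)]\lambda_\theta(dy)$. Under this measure $\alpha^i_t(y)$ has mean $a^i_t$, and the rest of (ii) follows.

The conditional law of $\omega$ given $(\theta,Y^1,\ldots,Y^N)$ does not involve $\theta$. By the data processing inequality and (i),
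\[
I_N\ge I(\theta;\omega)=\sum_i\E^\alpha\log\frac{D^i_T[a^i]}{D^i_T[\bar a^i]}.
\]
By (ii), both the $i$-th term and $h_i$ can be computed with $\alpha^i$ replaced by $a^i$. Lemma \ref{lem:girsanov}(c) then bounds the $i$-th term from below by $h_i/C$.
\end{proof}

\subsection{Two consequences of near-optimality}
\noindent Fix $i$ and the strategies of the other players, and write $Y=Y^i$. A strategy $w$ is \emph{$\eta$-optimal} if $J(w)\le J(\beta)+\eta$ for all strategies $\beta$.

Fix such a $w$ and $\delta>0$. Call a control $u$ \emph{compatible} if $u_t=w_t$ whenever $w_t\notin\Gamma_\delta$. For compatible $u$, define the linearized cost
\[
\LL(u)\doteq\int_0^T\big(f(w_t)+\nabla f(w_t)\cdot(u_t-w_t)\big)\,dA_t+G,
\]
where the gradient term is zero if $w_t\notin\Gamma_\delta$. Then $|\LL(u)|\le C_\delta$, $\LL(u)\le\CC(u)$ and $\LL(w)=\CC(w)$.

The next lemma is the key step. The weight $g$ is allowed to take negative values.

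\begin{lemma}[\textit{Signed mixtures}]\label{lem:foc}
Grant (H1)--(H2). Let $w$ be $\eta$-optimal, and let $u,v$ be compatible strategies that agree on $[0,t_0]$. Let $g$ be bounded and $\Y_{t_0}$-measurable. Then
\[
\big|\E^u[g(Y)\LL(u)]-\E^v[g(Y)\LL(v)]\big|\le C_{\delta,g}\Big(\eta+\sqrt{\eta\,(\dd(u,w)+\dd(v,w))}\Big).
\]
\end{lemma}
\begin{proof}
Values at time $0$ play no role, so the condition of agreement is void if $t_0=0$. Assume $g\neq0$, and let constants depend on $\delta$ and $\|g\|_\infty$. Put
\[
M\doteq\frac{D[u]}{D[w]},\qquad M'\doteq\frac{D[v]}{D[w]},\qquad \dd_*\doteq\dd(u,w)+\dd(v,w),\qquad c\doteq\min\Big\{\frac12,\frac{\delta}{4\operatorname{diam}\Gamma}\Big\}.
\]
For $0<s\le s_0\doteq c/(4\|g\|_\infty)$, let
\[
\rho\doteq1+sg(Y)(M-M'),\qquad \varsigma\doteq\inf\{t:s\|g\|_\infty(M_t+M'_t)>c\},
\]
and define
\[
\beta_t\doteq w_t+\one_{\{t\le\varsigma\}}\,\frac{sg(Y)\big(M_{t-}(u_t-w_t)-M'_{t-}(v_t-w_t)\big)}{\rho_{t-}}.
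\]
For $t\le\varsigma$ we have $\rho_{t-}\ge1/2$, and so $|\beta_t-w_t|\le\delta/2$. Moreover $\beta_t=w_t$ if $w_t\notin\Gamma_\delta$ or $t\le t_0$. Thus $\beta$ is $\Gamma$-valued and does not use $g(Y)$ before $t_0$, so it is a strategy.

The process $\rho D[w]=D[w]+sg(Y)(D[u]-D[v])$ solves $dD=D_-\beta\cdot dB$ on $[0,\varsigma]$. Hence $D_t[\beta]/D_t[w]=\rho_{t\wedge\varsigma}$, and
\[
J(\beta)=\E^w\Big[\int_0^T\rho_{t\wedge\varsigma}f(\beta_t)\,dA_t+\rho_{T\wedge\varsigma}G\Big].
\]
Since $\nabla f$ is Lipschitz on $\Gamma_{\delta/2}$, for almost every $t\le\varsigma$ we have
\[
\rho f(\beta)\le\rho f(w)+sg(Y)\nabla f(w)\cdot\big(M(u-w)-M'(v-w)\big)+Cs^2\big(M^2|u-w|^2+M'^2|v-w|^2\big).
\]
By Lemma \ref{lem:girsanov}(a), the last term contributes at most $Cs^2\dd_*$ to $J(\beta)$. Without the stopping at $\varsigma$, the other two terms and the terminal cost would contribute exactly
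\[
J(w)+s\mathcal D,\qquad\text{where }\mathcal D\doteq\E^u[g(Y)\LL(u)]-\E^v[g(Y)\LL(v)].
\]
The error due to stopping is at most $Cs\,\E^w[\one_{\{\varsigma\le T\}}\sup_t(M_t+M'_t)]$. On $\{\varsigma\le T\}$ this supremum is at least $c/(s\|g\|_\infty)\ge4$. It is therefore at most $Cs\sup_t(|M_t-1|+|M'_t-1|)^2$. By Lemma \ref{lem:girsanov}(a), the error is again at most $Cs^2\dd_*$.

We have shown that $-\eta\le J(\beta)-J(w)\le s\mathcal D+Cs^2\dd_*$. The same holds with $-g$ in place of $g$, so $|\mathcal D|\le\eta/s+Cs\,\dd_*$. It remains to minimize over $s\in(0,s_0]$.
\end{proof}

\begin{lemma}[\textit{The constraint rarely binds}]\label{lem:interior}
Grant (H1), (H2) and (H5). There is a function $S$ with $S(0+)=0$, depending only on $T,\Gamma,c_0,\ell,L$, such that for $\delta\le1/2$ every $\delta$-optimal strategy $w$ satisfies
\[
\E^w\int_0^T\one_{\{w_t\notin\Gamma_\delta\}}\,dA_t\le S(\delta).
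\]
\end{lemma}
\begin{proof}
Let $\Gamma$ contain the ball of centre $u_0$ and radius $\varrho$, and put $w'\doteq(1-\delta)w+\delta u_0$. This strategy takes values in the interior of $\Gamma$. By Lemma \ref{lem:girsanov}(b) and (H2),
\[
\E^w\int_0^T(\ell(w)-\ell(w'))\,dA\le J(w)-J(w')+C\delta\le C\delta.
\]
For every unit vector $z$, convexity gives $\max\ell\ge\nabla\ell(w')\cdot(u_0+\varrho z-w')$. Therefore
\[
\ell(w)-\ell(w')\ge\nabla\ell(w')\cdot(w-w')=\frac{\delta}{1-\delta}\nabla\ell(w')\cdot(w'-u_0)\ge\frac{\delta}{1-\delta}\big(\varrho|\nabla\ell(w')|-\max\ell\big).
\]
It follows that $\E^w\int_0^T|\nabla\ell(w')|\,dA\le C$. If $w_t\notin\Gamma_\delta$, then $w'_t$ lies within $(1+\operatorname{diam}\Gamma)\delta$ of $\partial\Gamma$. Markov's inequality and (H5) conclude the proof.
\end{proof}

\subsection{Proof of the aggregation theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}]
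We find $c_\gamma>0$ such that $\epsilon_i+h_i\le c_\gamma$ implies $R_i\le\gamma$. The first assertion then follows from Lemma \ref{lem:imitation}(iii) and Markov's inequality. The second follows because the $R_i$ are bounded and $I_N=o(N)$.

\textit{Step 1: a public strategy is nearly optimal.} Fix $i$ and let $w\doteq\bar a^i$. By Lemma \ref{lem:imitation}(ii), $\dd(w,a^i)=h_i$ and
\[
J(w)\le J(a^i)+\varpi(h_i)\le J(\alpha^i)+\varpi(h_i).
\]
Thus $w$ is $\eta$-optimal with $\eta\doteq\epsilon_i+\varpi(h_i)$. Also $J(\alpha^i)\le J(w)+\eta$. Let $\delta\le1/2$, and assume $\eta\le\delta$.

\textit{Step 2: linearization.} Let $u=u^{e(\theta)}$ be an informed control. Define $v^e\doteq u^e$ where $w\in\Gamma_\delta$, and $v^e\doteq w$ elsewhere. Since $w$ is public, the $v^e$ are public and compatible, and $v\doteq v^{e(\theta)}$ is an informed control. Lemmas \ref{lem:interior} and \ref{lem:girsanov}(b) give $\dd(v,u)\le C\sqrt{S(\delta)}$.

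For a compatible public control $z$, put $\Lambda_\theta(z)\doteq\E^z[\LL(z)\,|\,\theta]$, so that $|\Lambda_\theta(z)|\le C_\delta$. Since $\LL\le\CC$, with equality at $w$,
\begin{equation}\label{eq:step2}
J(\alpha^i)-J(u)\le\eta+\varpi\big(C\sqrt{S(\delta)}\big)+\int\big(\Lambda_\theta(w)-\Lambda_\theta(v^{e(\theta)})\big)\,\pi(d\theta).
\end{equation}

\textit{Step 3: the signal replaces the disclosure.} Write $e|r\doteq(e_1,\ldots,e_r,0,\ldots,0)$. Telescope the last integrand along
\[
w,\ v^{e(\theta)|0},\ v^{e(\theta)|1},\ \ldots,\ v^{e(\theta)|n},
\]
and split the increment from $v^{e(\theta)|r-1}$ to $v^{e(\theta)|r}$ according to the value of $e(\theta)|r$. The integral becomes a sum of at most $2^{n+1}$ terms of the form
\[
\int\one_H(\theta)\big(\Lambda_\theta(z)-\Lambda_\theta(z')\big)\,\pi(d\theta).
\]
In each term $H\in\HH_t$, and $z,z'$ are compatible public controls that agree on $[0,t]$. For the first term we take $H=\Theta$ and $t=0$. The pairs $(t,H)$ depend only on the scheme.

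Given $\chi>0$, use (H4) to choose for each pair a bounded $\Y_t$-measurable $g$ such that $\int|\one_H(\theta)-\lambda_\theta(g)|\,\pi(d\theta)\le\chi$. By Eq.\eqref{eq:unbiased},
\[
\int\lambda_\theta(g)\big(\Lambda_\theta(z)-\Lambda_\theta(z')\big)\,\pi(d\theta)=\E^z[g(Y)\LL(z)]-\E^{z'}[g(Y)\LL(z')].
\]
Lemma \ref{lem:foc} bounds the right-hand side by $C_{\delta,\chi}\sqrt\eta$. Taking the supremum over $u$ in Eq.\eqref{eq:step2}, we obtain
\[
R_i\le\eta+\varpi\big(C\sqrt{S(\delta)}\big)+2^{n+1}\big(C_\delta\,\chi+C_{\delta,\chi}\sqrt\eta\big).
\]
Choose first $\delta$, then $\chi$, and finally $c_\gamma$ so small that $\eta\le\delta$ and this bound is at most $\gamma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complete}]
Take $a^k\doteq(a^i(k))_{i\le N}$. Part (i) is Lemma \ref{lem:imitation}(i). By the same lemma, the cost of an informed control $u^\theta$ against $\alpha^{-i}$ is the $\pi$-average of the costs of $u^k$ against $a^k$ in $\mathcal G_k$. Hence $\sum_k\pi_kr_i(k)=J(a^i)-\inf J(u^\theta)$. This is at most $R_i$ by Lemma \ref{lem:imitation}(ii). The last claim follows from Theorem \ref{thm:main} and $I_N\le\log|\Theta|$.
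\end{proof}

\subsection{The role of the assumptions}
\noindent In both examples the information is static, the $B^i$ are Wiener processes, $A^i_t=t$ and $G^i=0$.

\begin{example}[Completeness is necessary]
Take \emph{any} static signal structure that violates (H4). By the Hahn--Banach theorem there is a bounded $\phi$, not $\pi$-a.e.\ zero, with $\E[\phi(\theta)\,|\,Y^i]=0$. Let $\ell$ satisfy (H2) and (H5), and let $f^i=\ell(u)-\phi(\theta)u_1$. A minimizer $u_*$ of $\ell$ is interior by steepness.

Suppose that the other players use $u_*$. Whatever strategy player $i$ uses, the conditional mean of $\phi(\theta)$ given her information is zero. So it is a Nash equilibrium for all to use $u_*$. A player who is told whether $\phi(\theta)>0$ can increase $u_1$ by $s$ on that event. She gains $Ts\,\E[\phi(\theta)^+]-O(s^2)$. Thus all the $R_i$ are bounded below by a positive constant, independently of $N$.
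\end{example}

\begin{example}[Steepness cannot be dropped]
Let $\Gamma=[-1,1]$ and $f^i=u^2/2-\theta u$. Let $\theta$ be uniform on $\{0,4\}$, with binary signals that are correct with probability $2/3$. Then $\E[\theta\,|\,Y^i]\ge4/3$. So it is a Nash equilibrium for all to use the action $1$. Nothing is learned, and $R_i=T/4$ for every $i$ and $N$.
\end{example}

\section{The rate of aggregation}\label{sec:rate}
\noindent We now replace (H5) by the following assumptions.
\begin{itemize}
\item[(R1)] The information is static, $\Theta=\{1,\ldots,K\}$, and $\pi_k>0$ for all $k$.
\item[(R2)] Each $f^i$ is $\varkappa$-strongly convex in $u$, for some $\varkappa>0$.
\end{itemize}
Quadratic action costs are allowed.

\begin{theorem}[\textit{Rate}]\label{thm:rate}
Grant (H1)--(H4) and (R1)--(R2), and let $\delta>0$. Given a strategy vector $\alpha$, let $\mathcal I$ be the set of players whose strategies take values in $\Gamma_\delta$. Then
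\[
\sum_{i\in\mathcal I}R_i^2\le C_{\delta,\varkappa}\Big(\log N+\sum_{i\in\mathcal I}\epsilon_i\Big).
\]
\end{theorem}
\begin{proof}
Constants may depend on $\delta$ and $\varkappa$.

\textit{Step 1: discarding unlikely fundamentals.} By Lemma \ref{lem:imitation}(i), the public posterior is
\[
p_k(t)\doteq\PB^\alpha(\theta=k\,|\,\F_t)=\pi_k\prod_j\frac{D^j_t[a^j(k)]}{D^j_t[\bar a^j]}.
\]
Let $\sigma_k\doteq\inf\{t:p_k(t)\le\pi_k/N\}\wedge T$. Then
\[
\PB^\alpha(\sigma_\theta<T)=\sum_k\E^\alpha[p_k(\sigma_k)\one_{\{\sigma_k<T\}}]\le1/N.
\]
Only one factor jumps at a time, so $p_k(\sigma_k)\ge c_0^2\pi_k/N$. The law of $\omega$ is the same under $\alpha$ and under $(\bar a^j)_j$. Applying Lemma \ref{lem:girsanov}(c) to the latter vector gives
\[
\sum_i\E^\alpha\int_0^{\sigma_k}|a^i(k)-\bar a^i|^2\,dA^i\le C\,\E^\alpha\log\frac{\pi_k}{p_k(\sigma_k)}\le C\log N.
\]
Let $z^{i,k}$ be the public control equal to $a^i(k)$ on $[0,\sigma_k]$ and to $\bar a^i$ afterwards. Put
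\[
U_i\doteq\sum_k\E^\alpha\int_0^T|z^{i,k}-a^i|^2\,dA^i.
\]
The last estimate and Lemma \ref{lem:imitation}(iii) yield
\begin{equation}\label{eq:U}
\sum_iU_i\le C\log N.
\end{equation}

\textit{Step 2: a variational inequality.} Fix $i\in\mathcal I$ and drop it from the notation, so that $\alpha$, $a$ and $z^k$ are now controls of this player. They all take values in $\Gamma_\delta$, and $U=\sum_k\dd(z^k,a)$. For a control $u$, let
\[
\xi(u)\doteq\int_0^T\big(f(u)-f(\alpha)-\nabla f(\alpha)\cdot(u-\alpha)\big)\,dA\ge0.
\]
By (H4) there are bounded functions $g_k$ with $\lambda_\theta(g_k)=\one_{\{\theta=k\}}$. Replacing $g_K$ by $1-\sum_{k<K}g_k$, we may assume $\sum_kg_k=1$.

Let $u^1,\ldots,u^K$ be any public controls. Apply Lemma \ref{lem:foc} with $w=v=\alpha$, $u=u^k$, $g=g_k$ and $t_0=0$, and sum over $k$. We have $\LL=\CC-\xi$, and Eq.\eqref{eq:unbiased} gives $\sum_k\E^{u^k}[g_k(Y)\CC(u^k)]=J(u^\theta)$. Hence
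\begin{equation}\label{eq:var}
J(\alpha)-J(u^\theta)\le-\sum_k\E^{u^k}[g_k(Y)\xi(u^k)]+C\Big(\epsilon+\sqrt{\epsilon\textstyle\sum_k\dd(u^k,\alpha)}\Big).
\end{equation}

\textit{Step 3: the signal is hardly used.} We show that $V\doteq\dd(a,\alpha)$ satisfies
\begin{equation}\label{eq:V}
V\le C(\epsilon+U+1/N).
\end{equation}
Take $u^k=z^k$ in Eq.\eqref{eq:var}. Since $z^\theta=a$ up to time $\sigma_\theta$, Lemma \ref{lem:imitation}(ii) gives
\[
J(z^\theta)\le J(a)+C/N\le J(\alpha)-\varkappa V/2+C/N.
\]
Also $\sum_k\dd(z^k,\alpha)\le C(U+V)$, and $\dd(\alpha,a)\le CV$ by Lemma \ref{lem:girsanov}(b). As $\nabla f$ is Lipschitz on $\Gamma_\delta$,
\[
\xi(z^k)\le C\int_0^T|z^k-\alpha|^2dA,\qquad|\xi(z^k)-\xi(a)|\le C\int_0^T|z^k-a|\big(|z^k-a|+|a-\alpha|\big)dA.
\]
The first bound and the boundedness of $\xi$ give $\E^a[\xi(z^k)^2]\le C(U+V)$. Use Lemma \ref{lem:girsanov}(b) to pass from $\E^{z^k}$ to $\E^a$, and then use the second bound. This yields
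\[
\big|\E^{z^k}[g_k(Y)\xi(z^k)]-\E^a[g_k(Y)\xi(a)]\big|\le C(U+\sqrt{UV}).
\]
Now $\sum_k\E^a[g_k(Y)\xi(a)]=\E^a[\xi(a)]\ge0$. Therefore Eq.\eqref{eq:var} implies
\[
\varkappa V/2\le C\Big(1/N+U+\sqrt{UV}+\epsilon+\sqrt{\epsilon(U+V)}\Big),
\]
and Eq.\eqref{eq:V} follows from Young's inequality.

\textit{Step 4: conclusion.} Let the $u^k$ be arbitrary again. Define $\xi'$ like $\xi$, with $a$ in place of $\alpha$. Then $\xi'(u^k)$ is a non-negative function of $(\theta,\omega)$. By Eq.\eqref{eq:unbiased},
\[
\E^{u^k}[g_k(Y)\xi'(u^k)]=\E^{u^k}[\one_{\{\theta=k\}}\xi'(u^k)]\ge0.
\]
Moreover $|\xi(u^k)-\xi'(u^k)|\le C\int_0^T|\alpha-a|\,dA$. By Lemma \ref{lem:girsanov}(b), the $\PB^{u^k}$-expectation of this bound is at most $C\sqrt V$. Since $\epsilon$ is bounded, Eq.\eqref{eq:var} gives $R^2\le C(V+\epsilon)$. Insert Eq.\eqref{eq:V}, sum over $\mathcal I$, and use Eq.\eqref{eq:U}.
\end{proof}

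\noindent For Nash equilibria with values in $\Gamma_\delta$, the average of the $R_i$ is thus $O(\sqrt{\log N/N})$. The power of $N$ cannot be improved.

\begin{proposition}[\textit{Lower bound}]\label{prop:sharp}
There is a sequence of $N$-player games satisfying (H1)--(H4) and (R1)--(R2) with fixed constants, and with Nash equilibria taking values in $\Gamma_1$, such that $R_i\ge c/\sqrt N$ for all $i$ and $N$, for some $c>0$.
\end{proposition}
\begin{proof}
Let $T=1$, $\Gamma=[-1,2]$, $A^i_t=t$, $\ell=0$ and $G^i=0$, and let the $B^i$ be real Wiener processes. Let $\theta$ be uniform on $\{0,1\}$, with signals in $\{0,1\}$ that are correct with probability $2/3$. Define $r^j$, $\Phi^j$, $q^j_0$ and $q^j_1$ by $r^j_0=0$ and
\begin{gather*}
dr^j=(q^j_1-q^j_0)\Big(dB^j-\frac{q^j_1+q^j_0}2\,dt\Big),\qquad\Phi^j\doteq\log\frac{1+2e^{r^j}}{2+e^{r^j}},\\
\frac{q^j_y}{1-q^j_y}\doteq2^{2y-1}e^{\Phi-\Phi^j},\qquad\Phi\doteq\sum_j\Phi^j.
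\end{gather*}
This is a system with Lipschitz coefficients for $(r^j)_j$, and $|\Phi^j|\le\log2$. Set $\alpha^j\doteq q^j_{Y^j}$. Then $e^{r^j}=D^j[q^j_1]/D^j[q^j_0]$ and $e^{\Phi^j}=D^j[a^j(1)]/D^j[a^j(0)]$. By Bayes' formula, $\alpha^i_t$ is the conditional probability of $\{\theta=1\}$ given $\F_t$ and $Y^i$, whatever strategy player $i$ uses. Take
\[
f^i\doteq\tfrac12(u-\theta)^2-\tfrac12(\theta-q^i_0)(\theta-q^i_1)=\tfrac12u^2-u\theta+\tfrac12\big(\theta(q^i_0+q^i_1)-q^i_0q^i_1\big).
\]
Its conditional expectation given $\F_t$ and $Y^i$ is $\frac12(u-\alpha^i_t)^2$. Hence $\alpha$ is a Nash equilibrium with zero costs.

Given $\theta$, the process $\Phi$ has drift $(\theta-\frac12)s_t$ and quadratic variation $s_t\,dt$ in the public filtration, where
\[
s_t=\sum_j|a^j_t(1)-a^j_t(0)|^2\le\sum_j|q^j_1-q^j_0|^2\le CNe^{-2|\Phi_t|}.
\]
It\^o's formula for $\cosh(2\Phi)$ gives $\E^\alpha e^{2|\Phi_t|}\le CN$.

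Let $\E'$ be the expectation when player $i$ uses the informed control $u=\theta$. Then
\[
R_i\ge\tfrac12\E'\int_0^1(\theta-q^i_0)(\theta-q^i_1)\,dt.
\]
The integrand is non-negative. It is at least $1/9$ for $\theta=0$ if $\Phi\ge\Phi^i$, and for $\theta=1$ otherwise. Under $\E'$, the log-odds of $\theta$ given $\F_t$ equal $\Phi_t-\Phi^i_t+B^i_t-t/2$. So each value of $\theta$ has conditional probability at least $ce^{-|\Phi_t|-|B^i_t|}$. By Jensen's inequality,
\[
R_i\ge c\int_0^1\big(\E'e^{|\Phi_t|+|B^i_t|}\big)^{-1}dt.
\]
Under $\PB^\alpha$, both $e^{|B^i_t|}$ and the density of the deviation have bounded fourth moments. H\"older's inequality gives $\E'e^{|\Phi_t|+|B^i_t|}\le C\sqrt N$, which proves the claim.
\end{proof}

\section{The mean-field game with absorption}\label{sec:mfg}
\noindent We apply Theorem \ref{thm:main} to the model of \cite{CGL}, with bounded coefficients, additive control and costs that depend on $\theta$. Assumptions (H3)--(H5) hold throughout, and $\ell$ is as in (H2).

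\subsection{The setting with mean-field interaction}
\noindent Let $\X\doteq C([0,T];\R^d)$. Let $\OO\subset\R^d$ be open and convex, and let $\nu$ be a probability measure on $\OO$. Denote by $\W$ the Wiener measure with initial law $\nu$. For $x\in\X$ and $m\in\PP(\X)$, put
\[
\tau(x)\doteq\inf\{t:x_t\notin\OO\}\wedge T,\qquad\mu_t(m)\doteq m(x_t\in\cdot\,,\ t<\tau(x)).
\]
Thus $\mu_t(m)$ is the sub-probability measure of the survivors. Measures carry the weak topology. Let $b(t,x,\mu)$, $\bar f(t,\theta,x,\mu)$ and $F(\theta,t,x)$ be bounded Borel functions. We assume that $b$ and $\bar f$ are continuous in $(x,\mu)$ and that $F$ is continuous in $(t,x)$. Set
\[
G(\theta,x,m)\doteq\int_0^{\tau(x)}\bar f(t,\theta,x_t,\mu_t(m))\,dt+F(\theta,\tau(x),x_{\tau(x)}).
\]

\noindent\textit{The $N$-player dynamics.}\quad Let $\zeta^N\doteq\frac1N\sum_i\delta_{X^i}$ and $\tau^i\doteq\tau(X^i)$. The initial states are i.i.d.\ with law $\nu$, and
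\begin{gather*}
dX^i_t=\big(b(t,X^i_t,\mu_t(\zeta^N))+\alpha^i_t\one_{\{t\le\tau^i\}}\big)dt+dW^i_t,\\
J^i(\alpha)=\E^\alpha\Big[\int_0^{\tau^i}\ell(\alpha^i_t)\,dt+G(\theta,X^i,\zeta^N)\Big].
\end{gather*}
The public filtration is generated by the states. This is a case of Example \ref{ex:dyn}(a).\medskip

\noindent\textit{The mean-field dynamics.}\quad For $m\in\PP(\X)$ and a predictable $u:[0,T]\times\X\to\Gamma$, let $P^{m,u}$ be the law of the unique weak solution of
\[
dX_t=\big(b(t,X_t,\mu_t(m))+u(t,X)\one_{\{t\le\tau(X)\}}\big)dt+dW_t,\qquad X_0\sim\nu.
\]
Let $\Q(m)$ be the set of these laws, and define
\[
J_\theta(m;P^{m,u})\doteq\int_\X\Big(\int_0^{\tau(x)}\ell(u(t,x))\,dt+G(\theta,x,m)\Big)P^{m,u}(dx).
\]
A law determines its drift, and does so measurably \cite{NN}. Hence this cost is well defined and Borel.

\begin{definition}[\textit{Weak solution with observed fundamental}]\label{def:weak}
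Let $(\theta,\zeta)$ be a random element of $\Theta\times\PP(\X)$ with $\theta\sim\pi$. It is a \emph{weak MFG solution} if:
\begin{itemize}
\item[(i)] $\zeta\in\Q(\zeta)$ almost surely.
\item[(ii)] $\E J_\theta(\zeta;\zeta)\le\E J_\theta(\zeta;P^{\zeta,u(\cdot,\cdot,\theta,\zeta)})$ for every $\Gamma$-valued function $u(t,x,\theta,m)$ that is predictable for the filtration generated by $x_{\cdot\wedge t}$, by $\HH_t$ and by the law under $m$ of the path stopped at $t$.
\end{itemize}
\end{definition}
\noindent This is the path-space form of the weak equilibria of \cite{L20,LLF}. The drift of $\zeta$ up to time $t$ is determined by the law of the path stopped at $t$, so the equilibrium control is itself non-anticipative. The signals do not appear in the definition: the representative player observes the fundamental.

\subsection{Convergence of equilibria}
\begin{theorem}[\textit{Mean-field limit}]\label{thm:mfg}
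Let $\alpha^N$ be strategy vectors with $\frac1N\sum_i\epsilon_i\to0$. Then the laws of $(\theta,\zeta^N)$ are tight, and every limit point is a weak MFG solution.
\end{theorem}
\begin{proof}
\textit{Step 1: compactness and consistency.} This step holds for arbitrary strategies. Remove the bounded drift of $X^i$ by Girsanov's theorem. For all controls and all Borel sets $E$ we get
\begin{equation}\label{eq:ac}
\PB((\theta,X^i)\in E)\le C\,(\pi\otimes\W)(E)^{1/2}.
\end{equation}
Let $\mathcal A$ be the set of measurable maps $[0,T]\to\Gamma$ with the weak $L^2$ topology; it is compact and metrizable. By Eq.\eqref{eq:ac}, the random measures $\Xi^N\doteq\frac1N\sum_i\delta_{(X^i,\alpha^i)}$ on $\X\times\mathcal A$ have tight means, so they are tight. Pass to a subsequence along which $(\theta,\Xi^N)$ converges in law to $(\theta,\Xi)$, and let $\zeta$ be the first marginal of $\Xi$. The bound \eqref{eq:ac} passes to the measure $\E[\delta_\theta\otimes\zeta]$, first for open sets and then by outer regularity.

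The set $\mathbb D$ of discontinuity points of $\tau$ is $\W$-null, since a Wiener path immediately crosses a supporting hyperplane at its exit point. Hence $\zeta(\mathbb D)=0$ almost surely. If $m_n\to m$ and $m(\mathbb D)=0$, then $\mu_t(m_n)\to\mu_t(m)$ for all but countably many $t$. For $\phi\in C_c^\infty(\R^d)$, put
\[
\mathcal M^\phi_t(x,a,m)\doteq\phi(x_t)-\int_0^t\Big(\tfrac12\operatorname{Tr}D^2\phi(x_r)+\big(b(r,x_r,\mu_r(m))+a_r\one_{\{r\le\tau(x)\}}\big)\cdot\nabla\phi(x_r)\Big)dr.
\]
The functions $\mathcal M^\phi_t$ and $G(\theta,\cdot,\cdot)$ are bounded, and they are continuous wherever $x\notin\mathbb D$ and $m(\mathbb D)=0$. Their integrals against $\Xi^N$, with $m=\zeta^N$, therefore converge in law. Lemma \ref{lem:stable} takes care of the measurable dependence on $\theta$, here and below.

Let $s<t$, and let $\psi$ be a bounded continuous function of $x_{\cdot\wedge s}$. Then
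\[
\int\psi(x)\,(\mathcal M^\phi_t-\mathcal M^\phi_s)(x,a,\zeta^N)\,\Xi^N(dx,da)=\frac1N\sum_i\psi(X^i)\int_s^t\nabla\phi(X^i_r)\cdot dW^i_r,
\]
which is $O(N^{-1/2})$ in $L^2$. So the corresponding integral against $\Xi$ vanishes almost surely, simultaneously for a countable determining family of $(\phi,\psi,s,t)$. The initial law of $\zeta$ is $\nu$. For each realization of $\Xi$, let $\hat u(r,x)$ be a predictable version of the $\Xi$-conditional mean of $a_r$ given $x_{\cdot\wedge r}$. Then $\zeta=P^{\zeta,\hat u}$, which proves (i).

The map $(x,a)\mapsto\int_0^{\tau(x)}\ell(a_t)\,dt$ is lower semicontinuous. Together with Jensen's inequality, this gives
\begin{equation}\label{eq:lsc}
\E J_\theta(\zeta;\zeta)\le\liminf_N\frac1N\sum_iJ^i(\alpha^N).
\end{equation}

\textit{Step 2: elementary deviations.} Let $u$ be the projection on $\Gamma$ of a finite sum of terms $\one_{(s,s']}(t)\one_H(\theta)\psi(x,m)$. Here $H\in\HH_s$, and $\psi$ is bounded, continuous and depends only on the past of $(x,m)$ up to time $s$. The pairs $(s,H)$ form a disclosure scheme that does not depend on $N$. For this scheme, $\beta^i_t\doteq u(t,X^i,\theta,\zeta^N)$ is an informed control. Theorem \ref{thm:main} gives
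\begin{equation}\label{eq:dev}
\frac1N\sum_iJ^i(\alpha^N)\le\frac1N\sum_iJ^i([\alpha^{N,-i},\beta^i])+o(1).
\end{equation}
Following \cite{L20}, put $M^i\doteq D^i[\beta^i]/D^i[\alpha^i]$ and $\tilde\zeta^N\doteq\frac1N\sum_iM^i_T\delta_{X^i}$. The average on the right of Eq.\eqref{eq:dev} equals
\begin{equation}\label{eq:weighted}
\E^{\alpha^N}\int_\X\Big(\int_0^{\tau(x)}\ell(u(t,x,\theta,\zeta^N))\,dt+G(\theta,x,\zeta^N)\Big)\tilde\zeta^N(dx).
\end{equation}
The total mass of $\tilde\zeta^N$ is bounded in $L^2$. Its mean measure is an average of laws of $X^i$ under deviations, so it obeys Eq.\eqref{eq:ac}. Along a further subsequence, $(\theta,\zeta^N,\tilde\zeta^N)$ thus converges in law to $(\theta,\zeta,\tilde\zeta)$ with $\tilde\zeta(\mathbb D)=0$.

Take $\phi,\psi,s,t$ as in Step 1, and let $K^i_r\doteq\psi(X^i)(\mathcal M^\phi_{r\wedge t}-\mathcal M^\phi_{r\wedge s})(X^i,\beta^i,\zeta^N)$. By It\^o's formula,
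\[
d(M^iK^i)_r=M^i_r\Big(K^i_r(\beta^i_r-\alpha^i_r)\one_{\{r\le\tau^i\}}+\psi(X^i)\one_{(s,t]}(r)\nabla\phi(X^i_r)\Big)\cdot dW^i_r.
\]
These martingales are orthogonal and bounded in $L^2$. Hence $\frac1N\sum_iM^i_TK^i_T\to0$ in $L^2$. Similarly, $\frac1N\sum_i\psi_0(X^i_0)(M^i_T-1)\to0$ for every bounded $\psi_0$. In the limit, $\tilde\zeta$ is almost surely a probability measure with initial law $\nu$ that solves the martingale problem with environment $\zeta$ and control $u(\cdot,\cdot,\theta,\zeta)$. By uniqueness in law, $\tilde\zeta=P^{\zeta,u(\cdot,\cdot,\theta,\zeta)}$. So the expression \eqref{eq:weighted} converges to $\E J_\theta(\zeta;\tilde\zeta)$. With Eq.\eqref{eq:lsc} and Eq.\eqref{eq:dev}, this proves (ii) for elementary $u$.

\textit{Step 3: general deviations.} By the monotone class theorem, the elementary functions of Step 2 are dense among the functions allowed in (ii), in $L^2(dt\otimes\W\otimes\mathrm{Law}(\theta,\zeta))$. The right-hand side of (ii) is continuous for this norm, by Girsanov's theorem and the uniform continuity of $\ell$.
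\end{proof}

\begin{rmk}
In Example \ref{ex:sig}(c), the past of $\zeta^N$ up to time $t$ is conditionally independent of $\theta$ given $\HH_t$. By Lemma \ref{lem:stable} this passes to the limit, where it is the usual compatibility condition. So the limit is an MFG with common noise $\theta$, although no player of the finite game observes that noise.
\end{rmk}

\subsection{Which solutions are limits}
\noindent We now restrict to the static case. A \emph{family of solutions} consists of laws $m^\theta$ and controls $u^\theta$, jointly measurable in $\theta$, such that $m^\theta=P^{m^\theta,u^\theta}$ minimizes $J_\theta(m^\theta;\cdot)$ over $\Q(m^\theta)$. For finite $\Theta$, the existence theorem of \cite{CGL} provides such a family under the hypotheses made there.

\begin{theorem}[\textit{Attainability and uniqueness}]\label{thm:converse}
Let $(m^\theta,u^\theta)$ be a family of solutions.
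\begin{itemize}
\item[(i)] Suppose that $b$ is Lipschitz in $\mu$ for the total variation norm, uniformly in $(t,x)$. Then there are strategy vectors with $\max_i\epsilon_i\to0$ and $\zeta^N\to m^\theta$ in probability.
\item[(ii)] Suppose that $b$ does not depend on $\mu$, that $\ell$ is strictly convex, and that
\[
\int\big(\bar f(t,\theta,x,\mu)-\bar f(t,\theta,x,\mu')\big)(\mu-\mu')(dx)\ge0\quad\text{for all }t,\theta,\mu,\mu'.
\]
Then $\zeta^N\to m^\theta$ in probability whenever $\frac1N\sum_i\epsilon_i\to0$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By (H4), the function $u^\theta(t,x)$ can be approximated in $L^1(\pi\otimes dt\otimes\W)$ by sums $\sum_{k\le n}\lambda_\theta(g_k)v_k(t,x)$, with $g_k$ bounded and $v_k$ bounded and predictable. Fix such a sum, an interior point $u_0$ of $\Gamma$ and a unit vector $z$. After rescaling $g_k$ and $v_k$, we may assume $u_0+g_kz\in\Gamma$.

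Let $r\doteq N^{-1/2}$. During $((k-1)r,kr]$, for $k\le n$, player $i$ uses the action $u_0+g_k(Y^i)z$. Everybody then knows
\[
\hat g_k\doteq\frac1{Nr}\sum_iz\cdot\big(B^i_{kr}-B^i_{(k-1)r}-ru_0\big).
\]
The $L^1$ error of $\hat g_k$ as an estimate of $\lambda_\theta(g_k)$ is at most a constant times $(Nr)^{-1/2}+N^{-1/2}+\max_i\PB(\tau^i\le nr)$. This tends to $0$ by Eq.\eqref{eq:ac}. After time $nr$, player $i$ uses the projection on $\Gamma$ of $\sum_k\hat g_kv_k(t,X^i)$. Let the approximation improve sufficiently slowly with $N$. By Eq.\eqref{eq:ac}, we obtain strategies with
\begin{equation}\label{eq:close}
\max_i\E\int_0^T|\alpha^i_t-u^\theta(t,X^i)|\,dt\to0.
\end{equation}

Consider a limit $(\theta,\Xi)$ as in Step 1 of the previous proof. Approximate $u^\theta(t,x)$ by bounded continuous functions $v(\theta,t,x)$, and use Eq.\eqref{eq:ac} and the lower semicontinuity of $\int_0^T|a_t-v(\theta,t,x)|\,dt$. It follows that $a=u^\theta(\cdot,x)$ $\Xi$-almost everywhere. Hence $\zeta=P^{\zeta,u^\theta}$. Write $\|\cdot\|_t$ for the total variation norm on paths up to time $t$. Pinsker's inequality gives, as in \cite{L18},
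\[
\|P^{m,u^\theta}-P^{m',u^\theta}\|_t^2\le C\int_0^t\|m-m'\|_s^2\,ds.
\]
By Gr\"onwall's lemma, $\zeta=m^\theta$. Lemma \ref{lem:stable} then gives $\zeta^N\to m^\theta$ in probability.

Now let a player $i=i(N)$ deviate to any strategy $\beta$. By Lemma \ref{lem:girsanov}(b), we still have $\zeta^N\to m^\theta$ in probability. By Eq.\eqref{eq:ac} and the continuity properties in Step 1, replacing $\zeta^N$ by $m^\theta$ changes $G(\theta,X^i,\cdot)$ by $o(1)$ in $L^1$. It also changes her drift by $o(1)$ in $L^2(dt\otimes d\PB)$. By Girsanov's theorem, the two replacements change her cost by $o(1)$. After them, the law of $X^i$ given $\theta$ belongs to $\Q(m^\theta)$. Jensen's inequality shows that her cost is then at least $\E J_\theta(m^\theta;m^\theta)$. For $\beta=\alpha^i$, her cost converges to this value by Eq.\eqref{eq:close}. Hence $\max_i\epsilon_i\to0$.

(ii) The set $\Q=\Q(m)$ does not depend on $m$. It is convex, and the control of a mixture is a weighted average of the controls, as in Lemma \ref{lem:imitation}. Thus $J_\theta(m^\theta;\cdot)$ is strictly convex, and $m^\theta$ is its only minimizer. Let $(\theta,\zeta)$ be a limit point. By monotonicity and Theorem \ref{thm:mfg},
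\[
\E\big[J_\theta(m^\theta;\zeta)-J_\theta(m^\theta;m^\theta)\big]\le\E\big[J_\theta(\zeta;\zeta)-J_\theta(\zeta;m^\theta)\big]\le0.
\]
Hence $\zeta=m^\theta$ almost surely, and Lemma \ref{lem:stable} concludes the proof.
\end{proof}

\appendix
\section{Appendix}\label{app}
\subsection{Changing the control of one player}
\begin{lemma}[\textit{Girsanov estimates}]\label{lem:girsanov}
Grant (H1)--(H2). Fix $i$ and arbitrary controls of the other players. Let $u,v$ be controls of player $i$, and let $M\doteq D[u]/D[v]$.
\begin{itemize}
\item[(a)] $\E^v\sup_t(M_t-1)^2+\E^v\int_0^TM_t^2|u_t-v_t|^2\,dA_t\le C\dd(u,v)$.
\item[(b)] For $\xi\in L^2(\PB^v)$, we have $|\E^u\xi-\E^v\xi|\le C\dd(u,v)^{1/2}(\E^v\xi^2)^{1/2}$. In particular,
\[
\E^u|\xi|\le C(\E^v\xi^2)^{1/2},\qquad\dd(v,u)\le C\dd(u,v),\qquad|J(u)-J(v)|\le\varpi(\dd(u,v)).
\]
\item[(c)] For every stopping time $\sigma\le T$, $\ \E^v\int_0^\sigma|u_t-v_t|^2\,dA_t\le-C\,\E^v\log M_\sigma$.
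\end{itemize}
\end{lemma}
\begin{proof}
Under $\QB$, let $c_t\,dA_t$ be the bracket of the continuous martingale part of $B$, and let $n_t(dz)\,dA_t$ be the compensator of its jumps. By (H1), $c_t+\int zz^\top n_t(dz)=\mathrm{Id}$. By Girsanov's theorem \cite[Theorem III.3.24]{JS} and $[B^i,B^j]=0$, under $\PB^v$ the bracket is unchanged and the compensator is multiplied by $1+v_t\cdot z$.

The density process $M$ of $\PB^u$ with respect to $\PB^v$ is the stochastic exponential of a $\PB^v$-martingale $Z$ with
\[
\Delta Z=\frac{(u-v)\cdot\Delta B}{1+v\cdot\Delta B},\qquad d\langle Z\rangle=\Big((u-v)^\top c\,(u-v)+\int\frac{((u-v)\cdot z)^2}{1+v\cdot z}\,n(dz)\Big)dA.
\]
Thus $c_0|u-v|^2dA\le d\langle Z\rangle\le c_0^{-1}|u-v|^2dA$ and $c_0^2\le1+\Delta Z\le c_0^{-2}$.

(a) Since $M^2\le2+2(M-1)^2$ and $dA\le dt$,
\[
\E^v(M_t-1)^2=\E^v\int_0^tM_s^2\,d\langle Z\rangle_s\le C\dd(u,v)+C\int_0^t\E^v(M_s-1)^2\,ds.
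\]
Gr\"onwall's lemma, Doob's inequality and the lower bound on $\langle Z\rangle$ give the claim.

(b) We have $\E^u\xi-\E^v\xi=\E^v[(M_T-1)\xi]$, so the first bound follows from (a). For the consequences, note first that $\dd$ is bounded. Next, take $\xi=\int_0^T|u-v|^2dA$, for which $\xi^2\le C\xi$. Finally,
\[
|J(u)-J(v)|\le C\dd(u,v)^{1/2}+\E^v\int_0^T|f(u)-f(v)|\,dA,
\]
and $f$ has a concave modulus of continuity in $u$ that depends only on $\ell$ and $L$.

(c) By It\^o's formula,
\[
-\E^v\log M_\sigma=\E^v\Big[\tfrac12\langle Z^c\rangle_\sigma+\sum_{t\le\sigma}\big(\Delta Z_t-\log(1+\Delta Z_t)\big)\Big].
\]
Since the jumps are bounded, this is at least $C^{-1}\E^v[Z]_\sigma=C^{-1}\E^v\langle Z\rangle_\sigma$.
\end{proof}

\subsection{Information and convergence in law}
\begin{lemma}[\textit{Sublinear growth of information}]\label{lem:IN}
Under (H3), $I_N/N\to0$.
\end{lemma}
\begin{proof}
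By the chain rule, exchangeability and conditional independence,
\[
I_N-I_{N-1}=I(\theta;Y^1)-I(Y^2,\ldots,Y^N;Y^1)\ge0.
\]
The last mutual information increases to $I((Y^j)_{j\ge2};Y^1)$. By the law of large numbers, $\lambda_\theta$ is a function of $(Y^j)_{j\ge2}$. So this limit is at least $I(\lambda_\theta;Y^1)=I(\theta;Y^1)$. Hence $I_N-I_{N-1}\to0$.
\end{proof}

\noindent The last lemma is a known property of stable convergence, due to Jacod and M\'emin \cite{JM}.

\begin{lemma}[\textit{Convergence with a fixed marginal}]\label{lem:stable}
Let $(\theta,Z_n)$ converge in law to $(\theta,Z)$ in a product of Polish spaces, the law of $\theta$ being the same for all $n$. Let $\Phi$ be a real Borel function such that, almost surely, $\Phi(\theta,\cdot)$ is continuous at $Z$. Then $\Phi(\theta,Z_n)$ converges in law to $\Phi(\theta,Z)$.
\end{lemma}

\end{document}
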